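\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{{\bf 1}}

\begin{document}

\title[A short proof of the Fan--Li estimate]
{A short proof of the Fan--Li estimate for a bilinear oscillatory integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fan and Li proved that the bilinear integral along a parabola with kernel
$e^{i|t|^{-\beta}}/|t|$ maps $L^\infty\times L^2$ to $L^2$ for every $\beta>1$.
We derive their theorem from the Cauchy--Schwarz inequality and van der Corput's
second derivative test. We also show that it fails for $0<\beta<1$.
\end{abstract}

\maketitle

\section{Introduction}

The $L^p$ theory of the Hilbert transform along a curve, surveyed in \cite{SW},
depends on the cancellation of the kernel $1/t$. Rapid oscillation at the origin
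can take the place of this cancellation. Linear operators along curves with a
factor $e^{i|t|^{-\beta}}$ were studied by Zielinski \cite{Z}, by Chandarana
\cite{C}, and by Chen, Fan, Wang and Zhu \cite{CFWZ}.\\

Fan and Li \cite{FL} introduced the bilinear operator
\begin{equation}\label{defT}
T_\beta(f,g)(x)=\int_{-1}^1 f(x-t)\,g(x-t^2)\,e^{i|t|^{-\beta}}\frac{dt}{|t|}\,,
\qquad \beta>0\,.
\end{equation}
For $0<a<b\le 1$, let $T_\beta^{a,b}$ be the same integral taken over $a<|t|<b$.
It converges absolutely when $f\in L^\infty$ and $g\in L^2$, and (\ref{defT}) is
understood as the limit of $T_\beta^{a,1}$ as $a\to0$. The purpose of this note
is to give a short proof of the main theorem of \cite{FL}.

\begin{theorem}[Fan and Li]\label{main}
Let $\beta>1$, $f\in L^\infty(\R)$ and $g\in L^2(\R)$. Then the limit defining
$T_\beta(f,g)$ exists in $L^2$, and
\begin{equation}\label{est}
\|T_\beta(f,g)\|_2\le C_\beta\|f\|_\infty\|g\|_2\,.
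\end{equation}
\end{theorem}

It was suggested in \cite{FL} that $\beta>0$ might suffice. An example, which is
independent of the proof of Theorem \ref{main}, shows that it does not.

\begin{theorem}\label{sharp}
If $0<\beta<1$, then (\ref{est}) holds for no finite $C_\beta$, even for bounded
functions $f,g$ with disjoint compact supports.
\end{theorem}

The value $\beta=1$ is not treated here.\\

The proof in \cite{FL} divides the frequency plane into eight regions at each
scale. It uses Littlewood--Paley theory, stationary phase, the stability of
critical points, and H\"ormander's theorem on oscillatory integral operators.
Later, G.~Li and J.~Li \cite{LL} obtained $L^p\times L^q\to L^r$ bounds for the
kernel $e^{i|t|^{-\beta}}/t$ and all $\beta>0$.

The work closest to this note is that of Zeng and Fan \cite{ZF}. They prove
variational estimates for multilinear versions of (\ref{defT}), for all $\beta>0$
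and finite exponents. Their method is Bergelson's PET induction \cite{B}: the
functions are removed by repeated use of the Cauchy--Schwarz inequality, and van
der Corput's lemma is applied to an iterated difference of the phase.
Frantzikinakis, Host and Kra \cite{FHK} had used the same scheme to control
weighted polynomial averages by a Gowers norm of the weight. For the part
$|t|\sim\delta$ of the integral, the local estimate of \cite{ZF} gains a factor
$\delta^{c\beta}$, with a small $c>0$, in the mean over intervals of length
$\delta$. In (\ref{est}), however, $g$ may concentrate on an interval of length
$\delta^2$. Restricting their estimate to such an interval costs $\delta^{-1}$,
which leaves a gain only for large $\beta$.\\

Our proof also proceeds by differencing, but it works on intervals of length
$\delta^2$ from the start. The observation that gives the full range is that only
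one difference of the phase has to be short. Removing $f$ takes one step of
relative size $\delta$, and all the other steps have size one. Thus a phase of
size $\delta^{-\beta}$ becomes a phase of size $\delta^{1-\beta}$, which is large
exactly when $\beta>1$.

No Fourier transform is taken, and the general PET induction is not needed. The
only result on oscillatory integrals that we quote is van der Corput's second
derivative test \cite[Chapter VIII, \S1.2]{S}: if $\psi$ is real and smooth on a
bounded interval $J$, then
\begin{equation}\label{vdc}
|\psi''|\ge\nu>0 \ \text{ on } J
\quad\Longrightarrow\quad
\Big|\int_J e^{i\psi(t)}dt\Big|\le 8\nu^{-1/2}\,.
\end{equation}
Throughout, $C$ denotes an absolute constant, and $C_\beta$, $c_\beta$ denote
positive constants depending only on $\beta$.

\section{A Reduction}\label{secred}

Theorem \ref{main} is a consequence of the following estimate at a single scale.

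\begin{theorem}\label{single}
Let $0<|\delta|\le1$, let $J\subset(1,2)$ be an open interval, and let $\phi$ be
real and smooth on $J$, with $|\phi^{(7)}|\ge\lambda>0$. Put $\mu=\lambda|\delta|$
and
$$
S(f,g)(x)=\int_J f(\delta x-t)\,g(x-t^2)\,e^{i\phi(t)}dt\,.
$$
Then
\begin{equation}\label{estS}
\|S(f,g)\|_2\le C\mu^{-1/128}\|f\|_\infty\|g\|_2\,.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Since $dt/|t|$ is invariant under dilations,
$$
\int_\R F(t)\frac{dt}{|t|}=\int_\R\int_1^2F(\delta t)\,dt\,\frac{d\delta}{|\delta|}
$$
for every $F\in L^1(dt/|t|)$. Hence
$T_\beta^{a,b}(f,g)=\int_{-b}^bA_\delta\,d\delta/|\delta|$, where
$$
A_\delta(x)=\int_J f(x-\delta t)\,g(x-\delta^2t^2)\,e^{i\phi(t)}dt\,,
$$
with $\phi(t)=|\delta|^{-\beta}t^{-\beta}$ and $J=\{t\in(1,2):a<|\delta|t<b\}$.
We have
$$
A_\delta(\delta^2x)=S\big(f(\delta\,\cdot),g(\delta^2\,\cdot)\big)(x)\,,
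$$
and Theorem \ref{single} applies with $\lambda=c_\beta|\delta|^{-\beta}$, that is,
with $\mu=c_\beta|\delta|^{1-\beta}$. The functions $A_\delta$ and $g$ have been
dilated by the same factor, so
$$
\|A_\delta\|_2\le C_\beta|\delta|^{(\beta-1)/128}\|f\|_\infty\|g\|_2\,.
$$
As $\beta>1$, Minkowski's inequality gives
$$
\|T_\beta^{a,b}(f,g)\|_2\le C_\beta\,b^{(\beta-1)/128}\|f\|_\infty\|g\|_2\,.
$$
Letting $b\to0$ shows that the truncations $T_\beta^{a,1}(f,g)$ are Cauchy in
$L^2$, and taking $b=1$ gives (\ref{est}).
\end{proof}

\section{A Decomposition}\label{secdec}

By splitting $g$ according to position and height, we deduce Theorem \ref{single}
from the case of bounded functions. This step is standard; \cite{ZF} has a version
of it, by interpolation, for the function with the linear shift.

\begin{lemma}\label{bounded}
In the setting of Theorem \ref{single}, suppose that $|f|\le1$, $|g|\le1$, and
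$g$ is supported in an interval of length one. Then
$$
\|S(f,g)\|_2\le C\mu^{-1/64}\,.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{single}]
For $n\in\mathbb Z$, let $g_n=g\Id_{[n,n+1)}$. The function $S(f,g_n)$ vanishes
outside $(n+1,n+5)$, and therefore
$$
\|S(f,g)\|_2^2\le4\sum_n\|S(f,g_n)\|_2^2\,.
$$
So it is enough to prove (\ref{estS}) when $g=g_n$, $\|g\|_2=1$ and $|f|\le 1$.
Let $M>0$ and $G=g\Id_{\{|g|>M\}}$. Then
$$
|S(f,G)(x)|\le\int_1^2|G(x-t^2)|\,2t\,dt\le\|G\|_1\le M^{-1}\,,
$$
and $S(f,G)$ is supported in an interval of length four. Applying Lemma
\ref{bounded} to $(g-G)/M$, we get
$$
\|S(f,g)\|_2\le CM\mu^{-1/64}+2M^{-1}\,.
$$
Now take $M=\mu^{1/128}$.
\end{proof}

\section{The Bounded Case}\label{secbdd}

Write $\Delta_h\psi(t)=\psi(t+h)-\psi(t)$ and $J_h=J\cap(J-h)$. If $\psi$ is real
and smooth on an open interval $J$, the mean value theorem gives
\begin{equation}\label{mvt}
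|\psi^{(k+1)}|\ge\nu \ \text{ on } J
\quad\Longrightarrow\quad
|(\Delta_h\psi)^{(k)}|\ge\nu|h| \ \text{ on } J_h\,.
\end{equation}

\subsection{Linear shifts}
We first consider integrals in which every shift is linear in $t$. The next lemma
is a variant of the decay estimate of Christ, Li, Tao and Thiele \cite{CLTT} for
simply nondegenerate phases. Its bound does not depend on the slopes, which need
not be distinct.

\begin{lemma}\label{linear}
Let $k\ge1$ and $c_1,\dots,c_k\in\R$. Suppose that each of $g_1,\dots,g_k$ is
bounded by $1$ and supported in an interval of length one. Let $\psi$ be real and
smooth on an open interval $J\subset(1,2)$, with $|\psi^{(k+1)}|\ge\nu>0$. Then
$$
\bigg|\int_\R\int_J e^{i\psi(t)}\prod_{l=1}^k g_l(y+c_lt)\,dt\,dy\bigg|
\le 8\nu^{-1/2^k}\,.
$$
\end{lemma}

\begin{proof}
Call the integral $L$. After replacing $y$ by $y-c_kt$, we may assume that
$c_k=0$. If $k=1$, then $L=\int g_1\cdot\int_Je^{i\psi}$, and (\ref{vdc}) applies.
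If $k\ge2$, the Cauchy--Schwarz inequality in $y$ removes $g_k$, since
$\|g_k\|_2\le1$:
\begin{align*}
|L|^2&\le\int_\R\bigg|\int_J e^{i\psi(t)}\prod_{l<k}g_l(y+c_lt)\,dt\bigg|^2dy\\
&=\int_{-1}^1\bigg(\int_\R\int_{J_h}e^{i\Delta_h\psi(t)}
\prod_{l<k}g_{l,h}(y+c_lt)\,dt\,dy\bigg)dh\,.
\end{align*}
Here $g_{l,h}(z)=g_l(z+c_lh)\overline{g_l(z)}$ is again bounded by $1$ and
supported in an interval of length one. By (\ref{mvt}) and induction on $k$,
\[
|L|^2\le8\int_{-1}^1(\nu|h|)^{-1/2^{k-1}}dh\le32\,\nu^{-1/2^{k-1}}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{bounded}}
Let $w=e^{i\phi}$ on $J$ and $w=0$ elsewhere. The substitution $t=u+\delta x$
gives
$$
S(f,g)(x)=\int K(x,u)f(-u)\,du\,,\qquad
K(x,u)=g\big(x-(u+\delta x)^2\big)\,w(u+\delta x)\,.
$$
The kernel $K$ is bounded. It vanishes unless $x$ lies in a fixed interval of
length $4$ and, since $|\delta|\le1$, $u$ lies in a fixed interval of length $5$.
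Expand $\|S(f,g)\|_2^2$ and remove $f$ by the Cauchy--Schwarz inequality. This
gives the familiar box inequality
\begin{equation}\label{box}
\begin{aligned}
\|S(f,g)\|_2^4&\le25\iint\bigg|\int K(x,u)\overline{K(x,u')}\,dx\bigg|^2du\,du'\\
&=25\int_{-4}^4\int_{-5}^5B(r,s)\,dr\,ds\,,
\end{aligned}
\end{equation}
where
$$
B(r,s)=\iint K(x,u)\,\overline{K(x,u+r)}\;\overline{K(x+s,u)}\,K(x+s,u+r)\,dx\,du\,.
$$

Fix $r,s\ne0$. In $B(r,s)$ we pass to the variables $t=u+\delta x$ and $y=x-t^2$.
This change of variables is a bijection of $\R^2$ that preserves measure, and
$$
K(x+s,u+r)=g(y-2ct+s-c^2)\,w(t+c)\,,\qquad c=r+\delta s\,.
$$
The other three values of $K$ are given by the same formula with $r$, $s$, or both
replaced by $0$. In all four, the argument of $g$ is now linear in $t$. Thus
$$
B(r,s)=\int_\R\int_{(J_{\delta s})_r}e^{i\Delta_r\Delta_{\delta s}\phi(t)}
\prod_{l=1}^4g_l(y+c_lt)\,dt\,dy\,,
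$$
where each $g_l$ is a translate of $g$ or $\overline g$, and the slopes $c_l$ are
$0$, $-2r$, $-2\delta s$ and $-2(r+\delta s)$. Two applications of (\ref{mvt})
give
$$
\big|(\Delta_r\Delta_{\delta s}\phi)^{(5)}\big|\ge\lambda|\delta s||r|=\mu|rs|
\quad\text{on } (J_{\delta s})_r\,.
$$
Lemma \ref{linear} with $k=4$ therefore yields $|B(r,s)|\le8(\mu|rs|)^{-1/16}$.
Inserting this in (\ref{box}), we obtain $\|S(f,g)\|_2^4\le C\mu^{-1/16}$. This
proves Lemma \ref{bounded}, and with it Theorems \ref{single} and \ref{main}.
\qed

\section{Case $0<\beta<1$}\label{secsharp}

To prove Theorem \ref{sharp}, we let $f$ cancel the oscillation on many scales at
once. Put $u_0=\e^{1/(1+\beta)}$ and $u_1=\e^{1/2}$. Since $0<\beta<1$, we have
$4\e<u_0<u_1<1/2$ for small $\e>0$. Let
$$
f(y)=e^{-i|y|^{-\beta}}\Id_{[-u_1,-u_0]}(y)\,,\qquad g=\Id_{[-4\e,\e]}\,.
$$
These functions have disjoint supports. The integrand in (\ref{defT}) vanishes
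unless $t-t^2\ge u_0-4\e>0$, so the integral converges absolutely for every $x$.

Let $0<x<\e$. If $t=u+x$ with $u_0\le u\le u_1$, then $0<t\le2\e^{1/2}$, and hence
$g(x-t^2)=1$. Therefore
$$
T_\beta(f,g)(x)=\int_{u_0}^{u_1}e^{i((u+x)^{-\beta}-u^{-\beta})}\frac{du}{u+x}\,.
$$
The exponential differs from $1$ by at most $\beta\e u^{-\beta-1}$, so
$$
|T_\beta(f,g)(x)|\ge\int_{u_0}^{u_1}\frac{du}{2u}
-\beta\e\int_{u_0}^\infty\frac{du}{u^{\beta+2}}
\ge\frac{1-\beta}{4(1+\beta)}\log\frac1\e-1\,.
$$
This holds on an interval of length $\e$, while
$\|f\|_\infty\|g\|_2=\sqrt{5\e}$. Letting $\e\to0$ proves Theorem \ref{sharp}.
\qed

\medskip
Only positive values of $t$ occur in this example, so it applies equally to the
kernel $e^{i|t|^{-\beta}}/t$.

\begin{thebibliography}{99}

\bibitem{B} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems
\textbf{7} (1987), 337--349.

\bibitem{C} S. Chandarana, \emph{$L^p$-bounds for hypersingular integral operators
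along curves}, Pacific J. Math. \textbf{175} (1996), 389--416.

\bibitem{CFWZ} J. Chen, D. Fan, M. Wang and X. Zhu, \emph{$L^p$ bounds for
oscillatory hyper-Hilbert transform along curves}, Proc. Amer. Math. Soc.
\textbf{136} (2008), 3145--3153.

\bibitem{CLTT} M. Christ, X. Li, T. Tao and C. Thiele, \emph{On multilinear
oscillatory integrals, nonsingular and singular}, Duke Math. J. \textbf{130}
(2005), 321--351.

\bibitem{FL} D. Fan and X. Li, \emph{A bilinear oscillatory integral along
parabolas}, Positivity \textbf{13} (2009), 339--366; arXiv:0709.2907.

\bibitem{FHK} N. Frantzikinakis, B. Host and B. Kra, \emph{The polynomial
multidimensional Szemer\'edi theorem along shifted primes}, Israel J. Math.
\textbf{194} (2013), 331--348.

\bibitem{LL} G. Li and J. Li, \emph{The boundedness of the bilinear oscillatory
integral along a parabola}, Proc. Edinb. Math. Soc., published online April 2023.

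\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Problems in harmonic analysis
related to curvature}, Bull. Amer. Math. Soc. \textbf{84} (1978), 1239--1295.

\bibitem{ZF} Y. Zeng and D. Fan, \emph{A multilinear oscillatory integral along
moment curves}, preprint (2026), arXiv:2611.40347.

\bibitem{Z} M. Zielinski, \emph{Highly oscillatory singular integrals along
curves}, Ph.D. thesis, University of Wisconsin--Madison, 1985.

\end{thebibliography}

\end{document}
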